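\documentclass{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{definition}{Definition}[section]
\newtheorem{lemm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theorem}{Theorem}[section]

\newcommand{\otp}{\operatorname{otp}}
\newcommand{\cf}{\operatorname{cf}}
\newcommand{\mt}{\text{-matching}}

\begin{document}

\title{Down-up matchings in graphs on ordinals}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A matching in a graph on an ordinal is {\em down-up} if all of its lower ends precede all of its upper ends. The relation $\alpha\to(\beta,\gamma\mt)^2$ says that every graph on $\alpha$ has an independent set of type $\beta$ or a down-up matching whose lower ends have type $\gamma$. Erd\H os and Larson asked whether $\omega^{\eta+jk}\to(\omega^{\eta+j},\omega^k\mt)^2$ for limit ordinals $\eta$ and integers $j\geq1$, $k\geq 2$.

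We prove that this holds for every limit $\eta$, and that for countable $\eta$ no smaller ordinal will do. In fact, we compute the least $\alpha$ with $\alpha\to(\beta,\gamma\mt)^2$ for every ordinal $\beta$ and every countable $\gamma$. When $\beta$ is a power of $\omega$, we also compute it for every $\gamma$ of regular cardinality.
\end{abstract}

\section{Introduction}

The partition calculus of Erd\H os and Rado \cite{ER} asks, among other things, how long an ordinal must be for every graph on it to contain either an independent set or a clique of a prescribed order type. Exact answers are rare. Specker \cite{Specker} found a triangle-free graph on $\omega^3$ with no independent set of type $\omega^3$, and deciding which countable ordinals carry such graphs has proven very difficult \cite{Schipperus}.

One may therefore look for configurations sparser than cliques. Erd\H os, Hajnal and Milner \cite{EHM} considered infinite paths. Erd\H os and Larson \cite{EL} considered matchings of a set $A$ with a set lying entirely above $A$, and wrote $\alpha\to(\beta,\gamma\mt)^2$ when every graph on $\alpha$ has an independent set of type $\beta$ or such a matching with $A$ of type $\gamma$.

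For integers $j\geq 1$, $k\geq 2$ and a countable limit ordinal $\eta$, they showed that the relation $\omega^\xi\to(\omega^{\eta+j},\omega^k\mt)^2$ holds for $\xi=\eta+jk+1$ and fails for $\xi=\eta+jk-1$. They asked whether
\begin{equation}\label{question}
\omega^{\eta+jk}\to(\omega^{\eta+j},\omega^k\mt)^2
\end{equation}
for limit $\eta$. The question appears in Chung and Graham's collection of unsolved problems of Erd\H os \cite{CG}, whose online account we follow for both the question and the two bounds.

We shall prove (\ref{question}) for all limit ordinals $\eta$, countable or not. More generally, let $M(\beta,\gamma)$ be the least $\alpha$ such that $\alpha\to(\beta,\gamma\mt)^2$. For countable $\kappa$ and countable $\delta>0$ we will see that
\[M(\omega^\delta,\omega^{1+\kappa})=\omega^{1+(\kappa+1)\cdot\delta}.\]
The same argument evaluates $M(\omega^\delta,\gamma)$ whenever $|\gamma|$ is an infinite regular cardinal. With more work we then evaluate $M(\beta,\gamma)$ for {\em all} $\beta$ and all countable $\gamma$. To make this list complete we include some easy cases, such as $\gamma\leq\omega$, for which we claim no priority. The proofs are elementary and do not use the results of \cite{EL}.

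The paper is organized as follows. Section \ref{basic} fixes terminology, and Section \ref{motivation} explains where the exponent in (\ref{question}) comes from. Section \ref{covers} contains the tools for positive relations, and Section \ref{joins} the construction used for negative ones. In Section \ref{powers} we treat powers of $\omega$ and answer the question of Erd\H os and Larson. Section \ref{finite} deals with finite matchings, and Section \ref{exact} gives the value of $M(\beta,\gamma)$ for countably infinite $\gamma$.

\section{The relation $\alpha\to(\beta,\gamma\mt)^2$}\label{basic}

All graphs have well-ordered vertex sets. The {\em type} of a set $X$ of vertices is its order type $\otp X$, and $A<B$ means that every element of $A$ is below every element of $B$. Limit ordinals are non-zero, and all arithmetic is ordinal arithmetic.

\begin{definition}[down-up matching]
A {\em down-up matching} in a graph $G$ is an injective function $f$ from a set $A$ of vertices to the vertices of $G$, such that $A<f[A]$ and $\{a,f(a)\}$ is an edge for every $a\in A$. Its {\em type} is $\otp A$. The elements of $A$ are its {\em lower ends} and those of $f[A]$ its {\em upper ends}.

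The graph $G$ is {\em $\gamma$-free} if it has no down-up matching of type $\gamma$.
\end{definition}

A $\gamma$-free graph has no down-up matching of larger type either, and its induced subgraphs are $\gamma$-free. Thus $\alpha\to(\beta,\gamma\mt)^2$ says that every $\gamma$-free graph on $\alpha$ has an independent set of type $\beta$, and it holds exactly when $\alpha\geq M(\beta,\gamma)$. We assume $\gamma\geq1$ throughout. Clearly $M(\beta,\gamma)\geq\beta$, with equality for $\beta\leq 1$.

If $A<U$ and every element of $A$ has at least $|A|$ neighbors in $U$, then there is a down-up matching with domain $A$: list $A$ in type $|A|$ and choose unused neighbors one at a time. We refer to this as matching $A$ {\em greedily}.

We write Cantor normal forms with repetitions, as $\omega^{\delta_0}+\dots+\omega^{\delta_n}$ with $\delta_0\geq\dots\geq\delta_n$. The following facts are standard.

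\begin{prop}[Properties of order types]\label{facts}\
\begin{enumerate}
\item A finite union of sets of type less than $\omega^\delta$ has type less than $\omega^\delta$. Every non-empty final segment of $\omega^\delta$ has type $\omega^\delta$.
\item If $\mu$ is an infinite cardinal, then deleting fewer than $\mu$ points from a set of type $\mu\cdot\theta$ does not change its type.
\item Adding a point to a set of type $\xi$ gives a set of type at most $\xi+1$.
\item If $\xi<\omega^{\delta+1}$ and $\rho<\omega^\delta$, then $\rho+\xi<\xi+\omega^\delta\leq\omega^\delta+\xi$. In particular, replacing a term of a Cantor normal form by a smaller ordinal lowers the sum.
\end{enumerate}
\end{prop}

For the last item, write $\xi=\omega^\delta\cdot p+\sigma$ with $p<\omega$ and $\sigma<\omega^\delta$; the middle expression is then $\omega^\delta\cdot(p+1)$. We will use the second item often and without comment.

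\section{Motivation for the bounds}\label{motivation}

Consider (\ref{question}) with $j=1$ and $\eta$ countable. Let $G$ be an $\omega^k$-free graph on $\omega^{\eta+k}$, and suppose we already know that every set of type $\omega^\eta$ contains an independent set of that type.

The vertex set consists of $\omega$ consecutive intervals, each made of $\omega^{k-1}$ blocks of type $\omega^\eta$. Fix one interval $J$. If every block of $J$ had an infinite matching to the vertices above $J$, these matchings could be combined into one of type $\omega\cdot\omega^{k-1}=\omega^k$. So some block has none, and then finitely many vertices meet all edges from that block to the vertices above $J$. Deleting finitely many points from a block does not change its type. We can therefore take an independent set of type $\omega^\eta$ from each interval, with no edges between these sets.

For the opposite inequality we need to spoil this argument when there are fewer blocks. The idea is to make each vertex adjacent to nearly everything in the earlier blocks, with an exceptional set that grows along an enumeration of the vertices. Any one vertex then rules out all large independent sets in the earlier blocks, yet each block contributes at most $\omega$ to the type of a matching.

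The next two sections make these ideas precise, with `finite' replaced by `of size less than $\mu$'.

\section{Covers and merged matchings}\label{covers}

Until the end of Section \ref{powers}, $\mu$ is an infinite regular cardinal, and a set is {\em small} if it has fewer than $\mu$ elements. Given sets of vertices $I<U$, say that $I$ is {\em linked} to $U$ if there are $\mu$ pairwise disjoint edges between $I$ and $U$.

\begin{lemm}\label{cover}
If $I<U$ and $I$ is not linked to $U$, then some small set of vertices meets every edge between $I$ and $U$.
\end{lemm}

\proof
Take the ends of a maximal family of disjoint edges between $I$ and $U$.
\endproof

Matchings from different sets may compete for their upper ends, but this does not affect the types we can obtain.

\begin{lemm}\label{merge}
Let $\theta<\mu^+$ and let $\langle I_\nu\rangle_{\nu<\theta}$ be sets linked to $U$, with $I_\nu<I_{\nu'}$ for $\nu<\nu'$. Let $f$ be a down-up matching, possibly empty, whose domain $A$ has size at most $\mu$ and satisfies $\bigcup_\nu I_\nu<A<U$.

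Then there is a down-up matching of type $\mu\cdot\theta+\otp A$.
\end{lemm}

\proof
We may assume $\theta>0$. Cut $A$ into consecutive sets of type $\mu$, followed by a small remainder $R$. Consider the restrictions of $f$ to these sets of type $\mu$, together with one family of $\mu$ disjoint edges between $I_\nu$ and $U$ for each $\nu$. These are at most $\mu$ families, so we may list them in a sequence of length $\mu$ in which each occurs $\mu$ times.

Start with the edges of $f$ on $R$. At each step, add an edge from the family listed at that step which is disjoint from all edges chosen so far. This is possible because fewer than $\mu$ edges have been chosen.

Every upper end obtained lies in $U\cup f[A]$, hence above $A$ and all the $I_\nu$, so the result is a down-up matching. Its domain contains $R$ and has $\mu$ points in each $I_\nu$ and in each of the other parts of $A$. Its type is therefore at least $\mu\cdot\theta+\otp A$.
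\endproof

When the independent set we seek has larger cardinality than the matching, there is often no loss at all.

\begin{prop}\label{noloss}
If $\gamma<\mu^+$ and $\beta$ is of the form $\mu^+\cdot\theta$, then $M(\beta,\gamma)=\beta$.
\end{prop}

\proof
Let $G$ be a $\gamma$-free graph on $\beta$. It has no down-up matching of size $\mu^+$. By Lemma \ref{cover} for the cardinal $\mu^+$, for each $\xi\leq\beta$ there is a set $C_\xi$ of size at most $\mu$ meeting every edge between $[0,\xi)$ and $[\xi,\beta)$.

Cut $\beta$ into blocks of type $\mu^+$, and let $I=[\xi,\zeta)$ be one of them. Call a vertex {\em heavy} if it has more than $\mu$ neighbors below it. A heavy vertex of $I$ has more than $\mu$ neighbors below $\xi$, so it lies in $C_\xi$. Call $a\in I$ {\em exposed} if it has a neighbor above $I$ which is not heavy. Then $a$ either lies in $C_\zeta$ or is a lower neighbor of a non-heavy member of $C_\zeta$. So each block has at most $\mu$ heavy or exposed vertices. After deleting them, no edges remain between different blocks.

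It remains to find an independent set of size $\mu^+$ in a given set $I$ of type $\mu^+$. Let $D$ be the set of vertices of $I$ with $\mu^+$ neighbors in $I$. A subset of $D$ of type $\gamma$ would be bounded in $I$ and could be matched greedily, so $|D|\leq\mu$. All degrees in $I\setminus D$ are at most $\mu$, and hence any maximal independent subset of $I\setminus D$ has size $\mu^+$.
\endproof

\section{Sums and joins}\label{joins}

The {\em sum} of a well-ordered sequence of graphs is obtained by placing them one after another, with no new edges. A down-up matching in a sum lies within a single summand, since otherwise one of its upper ends would precede one of its lower ends. Thus sums of $\gamma$-free graphs are $\gamma$-free.

\begin{definition}[$\delta$-thin]
A graph is {\em $\delta$-thin} if, for each vertex $v$, every independent set of vertices below $v$ has type less than $\omega^\delta$.
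\end{definition}

Independent sets in a $\delta$-thin graph have type at most $\omega^\delta$. The following operation lets us place many $\delta$-thin graphs in a row while keeping this bound.

\begin{definition}[join]
Let $0<\theta<\mu^+$, and for $\nu<\theta$ let $H_\nu$ be a graph whose vertex set $I_\nu$ has size and cofinality $\mu$. Enumerate the vertices of the sum of the $H_\nu$ without repetitions as $\langle b_s\rangle_{s<\mu}$. Fix an injection $e:\theta\to\mu$ and an increasing cofinal sequence $\langle c_{\nu,s}\rangle_{s<\mu}$ in each $I_\nu$, and put
\[E_s=\bigcup_{e(\nu)<s}\{a\in I_\nu: a<c_{\nu,s}\}.\]
The {\em join} of the $H_\nu$ is obtained from their sum by adding the edge $\{a,b_s\}$ whenever $a$ lies in an earlier summand than $b_s$ and $a\notin E_s$.
\end{definition}

The join depends on the choices made, but its two relevant properties do not.

\begin{lemm}\label{joinind}
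If $\cf(\omega^\delta)=\mu$ and every $H_\nu$ is $\delta$-thin, then every independent set in the join has type at most $\omega^\delta$.
\end{lemm}

\proof
Let $X$ be independent and $b_s\in X\cap I_\nu$. Every element of $X$ below $I_\nu$ lies in $E_s$. So the part of $X$ below $b_s$ meets fewer than $\mu$ summands and is bounded in each of them. By thinness, its type is a sum of fewer than $\mu$ ordinals below $\omega^\delta$.

Such a sum is below $\omega^\delta$, by induction on its length; at limit steps we use $\cf(\omega^\delta)=\mu$. Hence every proper initial segment of $X$ has type less than $\omega^\delta$.
\endproof

\begin{lemm}\label{joinmatch}
Let $f$ be a down-up matching in the join whose least upper end lies in $I_\nu$. Then its domain is $A_0\cup A_1\cup A_2$, where
\begin{enumerate}
\item $A_0<I_\nu$ and $\otp A_0\leq\mu\cdot\nu$,
\item $A_1\subseteq I_\nu$ is small, and is empty if $I_\nu$ is the last summand, and
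\item $A_2$ is the domain of a down-up matching in $H_\nu$.
\end{enumerate}
\end{lemm}

\proof
For $\xi\leq\nu$ let $B_\xi$ be the set of elements of $I_\xi$ that $f$ sends to a later summand. A bounded subset of $I_\xi$ is contained in $E_s$ for all sufficiently large $s<\mu$, so it has a small set of neighbors in later summands. Since $f$ is injective, every subset of $B_\xi$ which is bounded in $I_\xi$ is small. In particular, $\otp B_\xi\leq\mu$.

The part of the domain below $I_\nu$ is $A_0=\bigcup_{\xi<\nu}B_\xi$, which has type at most $\mu\cdot\nu$. The set $A_1=B_\nu$ is bounded by the least upper end, so it is small. All other lower ends lie in $I_\nu$ and are matched within $I_\nu$; they form $A_2$.
\endproof

\section{Powers of $\omega$}\label{powers}

Every ordinal $\gamma$ of cardinality $\mu$ satisfies $\mu\cdot\omega^\kappa\leq\gamma<\mu\cdot\omega^{\kappa+1}$ for a unique $\kappa<\mu^+$. We shall see that $M(\omega^\delta,\gamma)$ depends on $\gamma$ only through $\mu$ and $\kappa$.

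\begin{definition}
Call $\delta<\mu^+$ {\em critical} if $\delta=0$ or $\cf(\omega^\delta)=\mu$. For $\kappa,\delta<\mu^+$, define $P_\kappa(\delta)$ and $Q_\kappa(\delta)$ by the following recursion:
\begin{enumerate}
\item $P_\kappa(0)=\mu$,
\item $P_\kappa(\delta)=\sup_{\varepsilon<\delta}\big(Q_\kappa(\varepsilon)\cdot\omega\big)$ for $\delta>0$,
\item $Q_\kappa(\delta)=P_\kappa(\delta)\cdot\omega^\kappa$ if $\delta$ is critical, and $Q_\kappa(\delta)=P_\kappa(\delta)$ otherwise.
\end{enumerate}
\end{definition}

These ordinals are powers of $\omega$ of cardinality $\mu$, and hence of the form $\mu\cdot\theta$. They increase strictly with $\delta$. If $\mu=\omega$, then every countable $\delta$ is critical, and an immediate induction gives
\begin{equation}\label{closed}
P_\kappa(\delta)=\omega^{1+(\kappa+1)\cdot\delta},\qquad Q_\kappa(\delta)=\omega^{1+(\kappa+1)\cdot\delta+\kappa}.
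\end{equation}

Given $0<\delta<\mu^+$, an {\em approximation} of $\delta$ is a sequence $\langle\delta_i\rangle_{i<\tau}$ of the following kind. If $\delta=\varepsilon+1$, then $\tau=\omega$ and every $\delta_i$ is $\varepsilon$. If $\delta$ is a limit, then $\tau=\cf\delta$ and the sequence is strictly increasing and cofinal in $\delta$. In both cases $\tau=\cf(\omega^\delta)=\cf P_\kappa(\delta)\leq\mu$, and for $0<p<\omega$ we have
\begin{equation}\label{sums}
\sum_{i<\tau}\omega^{\delta_i}=\omega^\delta,\qquad\sum_{i<\tau}Q_\kappa(\delta_i)\cdot p=P_\kappa(\delta).
\end{equation}
This is clear for successors. For limits it holds because the terms before the $i$-th add up to at most $\omega^{\delta_i}$ and $Q_\kappa(\delta_i)$, respectively.

\begin{lemm}\label{upper}
Let $\kappa,\delta<\mu^+$ and $\gamma<\mu\cdot\omega^{\kappa+1}$. In a $\gamma$-free graph, every set of type $P_\kappa(\delta)$ contains an independent set of type $\omega^\delta$.
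\end{lemm}

\proof
Fix $0<p<\omega$ with $\gamma\leq\mu\cdot\omega^\kappa\cdot p$. We prove the lemma by induction on $\delta$, together with the following claim:
\begin{quote}
$(*)_\delta$ Every set $J$ of type $Q_\kappa(\delta)\cdot p$ contains an independent set of type $\omega^\delta$ whose set of neighbors above $J$ is small.
\end{quote}

The lemma is trivial for $\delta=0$. Let $\delta>0$, with approximation $\langle\delta_i\rangle_{i<\tau}$. Using (\ref{sums}), cut the given set into consecutive sets $J_i$ of type $Q_\kappa(\delta_i)\cdot p$. We recursively choose independent sets $X_i\subseteq J_i$ of type $\omega^{\delta_i}$, each with a small set $N_i$ of neighbors above $J_i$. At stage $i$ the set $\bigcup_{h<i}N_h$ is small, because $i<\mu$ and $\mu$ is regular. Delete it from $J_i$ and apply $(*)_{\delta_i}$ to what is left. Then $X=\bigcup_{i<\tau}X_i$ is independent and has type $\omega^\delta$.

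Now we prove $(*)_\delta$. If $\delta$ is not critical, then $\tau<\mu$, so $\bigcup_{i<\tau}N_i$ is small. It is then enough to carry out the above construction in an initial segment of $J$.

If $\delta$ is critical, $J$ consists of $\omega^\kappa\cdot p$ consecutive blocks of type $P_\kappa(\delta)$. Let $U$ be the set of vertices above $J$. If every block were linked to $U$, Lemma \ref{merge} would give a down-up matching of type $\mu\cdot\omega^\kappa\cdot p\geq\gamma$. So by Lemma \ref{cover} there are a block $I$ and a small set $C$ meeting every edge between $I$ and $U$. We have already shown that $I\setminus C$ contains an independent set of type $\omega^\delta$, and its neighbors in $U$ all lie in $C$.
\endproof

\begin{lemm}\label{lower}
Let $\kappa,\delta<\mu^+$.
\begin{enumerate}
\item If $\delta>0$, there is a $\delta$-thin, $\mu\cdot\omega^\kappa$-free graph $H_\kappa(\delta)$ on $P_\kappa(\delta)$.
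\item There is a $\mu\cdot\omega^\kappa$-free graph $F_\kappa(\delta)$ on $Q_\kappa(\delta)$ whose independent sets have type at most $\omega^\delta$.
\end{enumerate}
\end{lemm}

\proof
We use recursion on $\delta$. Let $F_\kappa(0)$ be the complete graph on $\mu\cdot\omega^\kappa$. It is $\mu\cdot\omega^\kappa$-free because the domain of a down-up matching is bounded.

For $\delta>0$, take an approximation $\langle\delta_i\rangle_{i<\tau}$ and let $H_\kappa(\delta)$ be the sum of the graphs $F_\kappa(\delta_i)$. It is $\mu\cdot\omega^\kappa$-free, and it has the right type by (\ref{sums}). An independent set below a vertex of the $i$-th summand has type at most $\sum_{h\leq i}\omega^{\delta_h}<\omega^\delta$, so the graph is $\delta$-thin.

If $\delta$ is not critical, put $F_\kappa(\delta)=H_\kappa(\delta)$. Otherwise let $F_\kappa(\delta)$ be the join of $\omega^\kappa$ copies of $H_\kappa(\delta)$. Lemma \ref{joinind} bounds its independent sets. By Lemma \ref{joinmatch}, the domain of a down-up matching is a union of three sets of type less than $\mu\cdot\omega^\kappa$. By Proposition \ref{facts}.1, its type is also less than $\mu\cdot\omega^\kappa$.
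\endproof

\begin{theorem}\label{powerthm}
Let $\mu$ be an infinite regular cardinal, $\kappa<\mu^+$ and $\mu\cdot\omega^\kappa\leq\gamma<\mu\cdot\omega^{\kappa+1}$. Then
\[
M(\omega^\delta,\gamma)=
\begin{cases}
P_\kappa(\delta)&\text{if $0<\delta<\mu^+$,}\\
\omega^\delta&\text{if $\delta\geq\mu^+$.}
\end{cases}
\]
\end{theorem}

\proof
In the first case, Lemma \ref{upper} gives the upper bound, and the proper initial segments of $H_\kappa(\delta)$ give the lower bound. In the second case $\omega^\delta$ is of the form $\mu^+\cdot\theta$, so Proposition \ref{noloss} applies.
\endproof

This answers the question of Erd\H os and Larson.

\begin{cor}
For all positive integers $j,k$, every limit ordinal $\eta$ and every $\gamma<\omega^{k+1}$,
\[\omega^{\eta+jk}\to(\omega^{\eta+j},\gamma\mt)^2.\]
If $\eta$ is countable, then $\alpha\not\to(\omega^{\eta+j},\omega^k\mt)^2$ for every $\alpha<\omega^{\eta+jk}$.
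\end{cor}

\proof
We may assume $\gamma\geq\omega^k$ and apply Theorem \ref{powerthm} with $\mu=\omega$ and $\kappa=k-1$. Since $\eta$ is a limit, $k\cdot\eta=\eta=1+\eta$, and hence $1+k\cdot(\eta+j)=\eta+jk$. For countable $\eta$, (\ref{closed}) now gives $M(\omega^{\eta+j},\gamma)=\omega^{\eta+jk}$. For uncountable $\eta$ we get $M(\omega^{\eta+j},\gamma)=\omega^{\eta+j}$.
\endproof

Note that $\eta=0$ must be excluded, since $M(\omega^j,\omega^k)=\omega^{jk+1}$. The extra $1$ stands on the left of the exponent in (\ref{closed}), and so it is absorbed as soon as $\delta$ is infinite.

\section{Finite matchings}\label{finite}

From now on $\mu=\omega$. Thus small sets are finite, and $P_\kappa,Q_\kappa$ are given by (\ref{closed}). We begin with finite $\gamma$, which we will also need in order to handle infinite successors.

\begin{lemm}\label{trim}
Let $0<r<\omega$, and let $J$ be a set of vertices of limit type. Suppose that no down-up matching of size $r$ has its domain in $J$. Then $J$ contains an independent set of type $\otp J$ with at most $r-1$ neighbors above $J$.
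\end{lemm}

\proof
First we show, by induction on the limit ordinal $\beta$, that every $r$-free graph on $\beta$ has an independent set of type $\beta$. For $\beta=\omega$ this follows from Ramsey's theorem, as an infinite clique is not $r$-free. For uncountable powers of $\omega$ it follows from Proposition \ref{noloss}. Any other limit $\beta$ can be cut into at most $\omega$ consecutive intervals $J_0,J_1,\dots$ of smaller limit types. By Lemma \ref{cover}, a finite set $C_i$ meets every edge from $J_i$ to the vertices above it. Apply the induction hypothesis to each $J_i\setminus(C_0\cup\dots\cup C_i)$ and take the union.

Now let $J$ be as in the statement. A finite set $C$ meets every edge from $J$ to the vertices above it. Take an independent $X\subseteq J\setminus C$ of type $\otp J$. For each vertex of $C$ with only finitely many neighbors in $X$, delete those neighbors; this removes finitely many points. Every remaining neighbor above $J$ has infinitely many neighbors in $X$, and $r$ such vertices would give a down-up matching of size $r$.
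\endproof

\begin{theorem}
Let $0<r,s<\omega$ and let $\beta$ be a limit ordinal. Then
\begin{enumerate}
\item $M(\beta,r)=\beta$,
\item $M(s,r)=(2r-1)(s-1)+1$, and
\item $M(\beta+s,r)=\beta+(2r-1)(s-1)+r$.
\end{enumerate}
\end{theorem}

\proof
The first item follows from Lemma \ref{trim}.

For the second, a sum of $s-1$ cliques of size $2r-1$ gives the lower bound. For the upper bound, we claim that every non-empty finite $r$-free graph has a vertex of degree at most $2r-2$. This is clear if there are fewer than $r$ vertices. Otherwise the first $r$ vertices cannot be matched greedily, so one of them has at most $r-1$ neighbors outside the first $r$. Repeatedly choosing such a vertex, and deleting it along with its neighbors, gives an independent set of size $s$.

For the upper bound in the third item, apply Lemma \ref{trim} to the initial segment $\beta$. Delete the at most $r-1$ later neighbors of the resulting set, and apply the second item to the remaining later vertices. For the lower bound, take an edgeless graph on $\beta$, then $r-1$ vertices adjacent to all of $\beta$, and then a sum of $s-1$ cliques of size $2r-1$. This graph is $r$-free. An infinite independent set avoids the $r-1$ middle vertices, so it has type at most $\beta+s-1$.
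\endproof

\section{The exact value of $M(\beta,\gamma)$}\label{exact}

For the rest of the paper, fix a countably infinite ordinal $\gamma$ and write
\[\gamma=\lambda+r,\qquad\lambda=\omega^{1+\kappa_0}+\dots+\omega^{1+\kappa_m},\]
where $\kappa_0\geq\dots\geq\kappa_m$ and $r<\omega$.

We will build an independent set of type $\beta$ one term at a time. Each term but the last should have only finitely many later neighbors, and the ordinal $L(\delta)$ below measures the room needed for this.

\begin{definition}
For countable $\delta$, put $K(\delta)=Q_{\kappa_0}(\delta)+\dots+Q_{\kappa_m}(\delta)$ and
\[
L(\delta)=
\begin{cases}
\gamma&\text{if $\delta=0$,}\\
K(\delta)&\text{if $\delta>0$ and $r=0$,}\\
K(\delta)+\omega^\delta&\text{if $\delta>0$ and $r>0$.}
\end{cases}
\]
For a countable ordinal $\beta>0$ with Cantor normal form $\omega^{\delta_0}+\dots+\omega^{\delta_n}$, put
\[S(\beta)=L(\delta_0)+\dots+L(\delta_{n-1}),\qquad N(\beta)=S(\beta)+P_{\kappa_0}(\delta_n).\]
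Say that $\beta$ is {\em exceptional} if $r>0$, $n\geq1$, $\delta_{n-1}>\delta_n=0$, and $L(\delta_i)<\omega^{\delta_{i-1}+1}$ whenever $0<i<n$.
\end{definition}

Here are a few examples:
\begin{itemize}
\item $N(1)=\omega$ and $N(2)=\gamma+\omega$.
\item If $\gamma=\omega$, then $N(\beta)=\omega\cdot\beta$.
\item If $\gamma=\omega^2$, then $N(\omega)=\omega^3$ and $N(\omega+1)=\omega^4+\omega$.
\item If $\gamma=\omega+2$, then $\omega+1$ is exceptional and $S(\omega+1)=\omega^2+\omega$.
\end{itemize}

\begin{lemm}\label{piece}
Let $\delta$ be countable, and let $J$ be an initial segment of type $L(\delta)$ in a $\gamma$-free graph. Then $J$ contains an independent set $X$ of type $\omega^\delta$ with finitely many neighbors above $J$.

If $r>0$ and $\delta>0$, we can also arrange that one of the following holds:
\begin{enumerate}
\item there is a final segment $W'$ of $J$, of type $\omega^\delta$, such that $X<W'$ and $X$ has finitely many neighbors in $W'$;
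\item $X$ has at most $r-1$ neighbors above $J$.
\end{enumerate}
\end{lemm}

\proof
If $\delta=0$, then $J$ has type $\gamma$ and cannot be matched greedily, so some vertex of $J$ has finitely many neighbors above $J$.

Let $\delta>0$. Cut $J$ into consecutive sets $J_0,\dots,J_m,W$, where $J_t$ consists of $\omega^{\kappa_t}$ blocks of type $P_{\kappa_t}(\delta)$. The set $W$ is empty if $r=0$ and has type $\omega^\delta$ otherwise.

Let $U>J_m$, and suppose that some block is not linked to $U$. We claim that some block contains an independent set of type $\omega^\delta$ with finitely many neighbors in $U$. Take a block $I\subseteq J_t$ not linked to $U$, with $t$ least possible, and put
\[\theta=\omega^{\kappa_0}+\dots+\omega^{\kappa_{t-1}},\qquad\gamma'=\omega^{1+\kappa_t}+\dots+\omega^{1+\kappa_m}+r.\]
The $\theta$ blocks below $J_t$ are linked to $U$, and $\omega\cdot\theta+\gamma'=\gamma$. By Lemma \ref{merge}, the graph induced on $I$ is $\gamma'$-free. Let $C$ be a finite set meeting every edge between $I$ and $U$. Since $\gamma'<\omega\cdot\omega^{\kappa_t+1}$, Lemma \ref{upper} applies to $I\setminus C$ and proves the claim.

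If $r=0$, let $U$ be the set of vertices above $J$. By Lemma \ref{merge} the blocks cannot all be linked to $U$, and we are done.

If $r>0$, consider the sets $U_c=\{v:v>c\}$ for $c\in W$. If some block is not linked to some $U_c$, the claim gives the first alternative, with $W'=W\cap U_c$. Otherwise, no down-up matching of size $r$ has its domain in $W$: taking $c$ to be its greatest lower end, Lemma \ref{merge} would produce a matching of type $\lambda+r$. Then Lemma \ref{trim}, applied to $W$, gives the second alternative.
\endproof

\begin{lemm}\label{sumupper}
Let $\beta=\omega^{\delta_0}+\dots+\omega^{\delta_n}$ be countable. Then $M(\beta,\gamma)\leq N(\beta)$. If $\beta$ is exceptional, then $M(\beta,\gamma)\leq S(\beta)+n(r-1)+1$.
\end{lemm}

\proof
Both claims are proven by induction on $n$. For $n=0$, the first is Lemma \ref{upper}. Let $n>0$, and put $\beta'=\omega^{\delta_1}+\dots+\omega^{\delta_n}$, so that $N(\beta)=L(\delta_0)+N(\beta')$. Given a $\gamma$-free graph on $N(\beta)$, take $X$ from Lemma \ref{piece} in the initial segment of type $L(\delta_0)$, and delete its finitely many later neighbors. As $N(\beta')$ is a limit, the remaining later vertices still have type $N(\beta')$. They contain an independent set of type $\beta'$, which we append to $X$.

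Now let $\beta$ be exceptional, and consider a $\gamma$-free graph on $S(\beta)+n(r-1)+1$. Choose $X$ as before, satisfying one of the alternatives of Lemma \ref{piece}. Note that $S(\beta')$ is zero or a limit, and that $S(\beta')<\omega^{\delta_0+1}$.

In the first alternative, the vertices above $X$ with no neighbor in $X$ have type at least $\omega^{\delta_0}+S(\beta')$. By Proposition \ref{facts}.4 this is at least $S(\beta')+\omega=N(\beta')$, so the first claim applies to them.

In the second alternative, they have type at least $S(\beta')+(n-1)(r-1)+1$. If $n=1$, we need only one of them. If $n>1$, then $\beta'$ is exceptional and we use the induction hypothesis.
\endproof

For the lower bounds, we first show that $L(\delta)$ leaves no room to spare.

\begin{lemm}\label{piecelower}
For every countable $\delta$ there is a $\gamma$-free graph $G(\delta)$ on $L(\delta)$ whose independent sets have type at most $\omega^\delta$.

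If $\delta>0$, its down-up matchings have type at most $\lambda$, and the graph induced on its initial segment $K(\delta)$ is $\lambda$-free.
\end{lemm}

\proof
For $p<\omega$, the complete graph on $\gamma+p$ is $\gamma$-free, since only finitely many vertices lie above any subset of type $\gamma$. Let $G(0)$ be the complete graph on $\gamma$.

For $\delta>0$, list $\omega^{\kappa_t}$ copies of $H_{\kappa_t}(\delta)$ for $t=0,\dots,m$ in turn. If $r>0$, append an edgeless graph on $\omega^\delta$. All these graphs are $\delta$-thin, and their vertex sets are countable and of limit type. Let $G(\delta)$ be their join. Lemma \ref{joinind} bounds its independent sets.

Consider a non-empty down-up matching. Suppose first that its least upper end lies in the copy of $H_{\kappa_t}(\delta)$ with index $\nu<\omega^{\kappa_t}$ in the $t$-th group. By Lemma \ref{joinmatch}, its type is at most
\[\omega^{1+\kappa_0}+\dots+\omega^{1+\kappa_{t-1}}+\omega\cdot\nu+\rho\]
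for some $\rho<\omega^{1+\kappa_t}$, and this is less than $\lambda$. If instead its least upper end lies in the edgeless summand, the same lemma bounds its type by $\lambda$. This case occurs only when $r>0$, so $G(\delta)$ is $\gamma$-free.
\endproof

We can now state and prove our main results.

\begin{theorem}\label{countable}
Let $\gamma$ be countably infinite, and let $\beta\geq2$ be countable, with Cantor normal form $\omega^{\delta_0}+\dots+\omega^{\delta_n}$. Then
\[
M(\beta,\gamma)=
\begin{cases}
S(\beta)+n(r-1)+1&\text{if $\beta$ is exceptional,}\\
N(\beta)&\text{otherwise.}
\end{cases}
\]
\end{theorem}

\proof
By Lemma \ref{sumupper}, only the lower bounds remain. Let $G$ be the sum of $G(\delta_0),\dots,G(\delta_{n-1})$, which we call its {\em pieces}. It is a $\gamma$-free graph on $S(\beta)$, and its independent sets have type at most $\beta^-=\omega^{\delta_0}+\dots+\omega^{\delta_{n-1}}$. We extend it according to the following cases.

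\begin{description}
\item[$\delta_n>0$.] The sum of $G$ and any proper initial segment of $H_{\kappa_0}(\delta_n)$ is $\gamma$-free and has no independent set of type $\beta$. The types of these graphs are cofinal in $N(\beta)$.

\item[$\delta_{n-1}=\delta_n=0$.] Here $N(\beta)=S(\beta)+\omega$. For any $p<\omega$, replace the last piece by the complete graph on $\gamma+p$. This gives a $\gamma$-free graph on $S(\beta)+p$ whose independent sets still have type at most $\beta^-$.

\item[$\delta_{n-1}>\delta_n=0$.] We will add finitely many new vertices on top, each adjacent to exactly the vertices of one piece. An independent set containing a new vertex misses a piece. Since $\beta^-$ is a limit, Proposition \ref{facts}.4 shows that it has type less than $\beta^-$. So there is no independent set of type $\beta$, and we need only check $\gamma$-freeness.

In an infinite down-up matching, the edges not using new vertices lie within one piece. There are no lower ends above that piece. There are finitely many below it, and these do not affect the type. Hence it is enough to bound the type of the set of lower ends in that piece.

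If $\beta$ is exceptional, add $r-1$ new vertices for each piece. By Lemma \ref{piecelower} and Proposition \ref{facts}.3, every down-up matching has type at most $\lambda+r-1$. We obtain a $\gamma$-free graph on $S(\beta)+n(r-1)$.

If $\beta$ is not exceptional, there is $i<n$ such that cutting the $i$-th piece down to its initial segment $K(\delta_i)$ does not change the type of $G$. Indeed, if $r=0$ any $i$ will do. If $r>0$, choose $i<n-1$ with $L(\delta_{i+1})\geq\omega^{\delta_i+1}$, so that $\omega^{\delta_i}+L(\delta_{i+1})=L(\delta_{i+1})$. The shortened piece is $\lambda$-free. As $\lambda$ is a limit, we may attach any finite number $p$ of new vertices to it. We obtain a $\gamma$-free graph on $S(\beta)+p$, and these types are cofinal in $N(\beta)=S(\beta)+\omega$.
\end{description}
\endproof

An uncountable ordinal can be written uniquely as $\beta_0+\beta_1$, where $\beta_0=\omega_1\cdot\theta$ for some $\theta>0$ and $\beta_1$ is countable. The terms of the Cantor normal form of $\beta_0$ are then all uncountable.

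\begin{theorem}
Let $\gamma$ be countably infinite and let $\beta=\beta_0+\beta_1$ be as above.
\begin{enumerate}
\item If $\beta_1=0$, then $M(\beta,\gamma)=\beta$.
\item If $\beta_1>0$, $\gamma>\omega$ and some term of the Cantor normal form of $\beta_0$ has cofinality $\omega$, then $M(\beta,\gamma)=\beta_0+\omega_1$.
\item In all other cases, $M(\beta,\gamma)=\beta_0+N(\beta_1)$.
\end{enumerate}
\end{theorem}

\proof
Proposition \ref{noloss} gives the first item, as well as the upper bound in the second. Cut $\beta_0$ into consecutive intervals $I_0,\dots,I_q$ according to its Cantor normal form.

For the lower bound in the second item, let $\langle c_s\rangle_{s<\omega}$ be increasing and cofinal in some $I_i$. Given a countably infinite $\xi$, enumerate $[\beta_0,\beta_0+\xi)$ as $\langle b_s\rangle_{s<\omega}$. Define a graph on $\beta_0+\xi$ by joining $b_s$ to all $a\in I_i$ with $a\geq c_s$. A down-up matching has finitely many lower ends below each $c_s$, so its type is at most $\omega<\gamma$. An independent set containing no $b_s$ has type at most $\beta_0$. One containing some $b_s$ is bounded in $I_i$, so by Proposition \ref{facts}.4 it meets $\beta_0$ in a set of type $\zeta<\beta_0$. Its type is then at most $\zeta+\xi<\beta_0$. Hence $M(\beta,\gamma)>\beta_0+\xi$.

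For the upper bound in the third item, take a $\gamma$-free graph on $\beta_0+N(\beta_1)$, and let $U_i$ be the set of vertices above $I_i$. We claim that some non-empty final segment $I_i'$ of $I_i$ is not linked to $U_i$. If $\gamma=\omega$, take $I_i'=I_i$. Otherwise $I_i$ has uncountable cofinality. If all its non-empty final segments were linked to $U_i$, we could recursively choose an increasing sequence, of length $\gamma$, of countable subsets of $I_i$ linked to $U_i$. This contradicts Lemma \ref{merge}, and the claim follows.

Let $C$ be a finite set meeting every edge between $I_i'$ and $U_i$, for all $i\leq q$. By Proposition \ref{noloss}, each $I_i'\setminus C$ contains an independent set of type $\otp I_i$. By Lemma \ref{sumupper}, $U_q\setminus C$ contains one of type $\beta_1$. Their union is independent and has type $\beta$.

For the lower bound in the third item, start with an edgeless graph on $\beta_0$. If $\beta_1$ is a limit, take its sum with the graphs given for $\beta_1$ by Theorem \ref{countable}. If $\beta_1$ is a successor, take its sum with the graph $G$ on $S(\beta_1)$ from that proof, which is empty when $\beta_1=1$. Then add $p<\omega$ vertices on top, each adjacent to all of $\beta_0$. These can only put finitely many lower ends in front of a matching in $G$, so the graph is $\gamma$-free. An independent set containing a new vertex is countable, and any other has type less than $\beta_0+\beta_1$. Since $p$ is arbitrary, $M(\beta,\gamma)\geq\beta_0+S(\beta_1)+\omega=\beta_0+N(\beta_1)$.
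\endproof

\end{document}
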